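\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Percolation of Brownian Paths: a Short Proof of the Phase Transition and of the Uniqueness of the Unbounded Cluster}
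\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start a Brownian motion from every point of a homogeneous Poisson process in $\R^d$, run it up to time $t$, and take the union of the paths, thickened by a radius $r>0$ if $d\geq4$. Erhard, Mart\'inez and Poisat proved that this set never percolates if $d=1$. For $d\geq2$ they proved that, if it is subcritical at time zero, then it has a phase transition in $t$, with a unique unbounded cluster above the critical time.\\
We give a short proof of these results. All statements of non-percolation follow from one explicit coupling with a Boolean model of constant radius, so that neither a sharpness theorem nor a multiscale renormalization is needed. Uniqueness is obtained in all dimensions at once by adding a single path to the configuration.
\end{abstract}

\section{Introduction}

{\it Notation.} We write $\Leb_d$ for Lebesgue measure on $\R^d$, $\|\cdot\|_\infty$ for the supremum norm and $\dist_\infty$ for the associated distance. The open Euclidean ball of radius $\rho$ around $x$ is $\mathcal B(x,\rho)$. If $\gamma$ is a path and $I$ a time interval, then $\gamma_I=\{\gamma_s: s\in I\}$. Under $\bbP^x$, with expectation $\bbE^x$, the process $B$ is a standard Brownian motion issued from $x$.

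\subsection{Overview}

Let $\cE$ be a Poisson process on $\R^d$ of intensity $\lambda>0$. Given $\cE$, let $B^x$, $x\in\cE$, be independent Brownian motions with $B^x_0=x$. We use $\P$ and $\E$ for this system. For $t,r\geq0$, the \emph{occupied set} is
\begin{equation}
\cO_{t,r}=\bigcup_{x\in\cE}S(B^x),\qquad\text{where}\quad
S(\gamma)=\begin{cases}\bigcup_{0\leq s\leq t}\mathcal B(\gamma_s,r)&\text{if }r>0,\\ \gamma_{[0,t]}&\text{if }r=0,\end{cases}
\end{equation}
and we abbreviate $\cO_t=\cO_{t,0}$. The \emph{clusters} of a subset of $\R^d$ are its path-connected components, and the set \emph{percolates} if one of them is unbounded. The occupied set grows with $t$. The questions are whether it begins to percolate at a positive and finite time, and how many unbounded clusters it has afterwards.

\subsection{Results}

The three theorems below are due to Erhard, Mart\'inez and Poisat \cite{EMP}. Our contribution is their proof. Throughout, $\lambda>0$ is fixed.

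\begin{theorem}[\bf Dimension one]\label{thm:1}
If $d=1$ and $t\geq0$, then almost surely $\cO_t$ does not percolate.
\end{theorem}

\begin{theorem}[\bf Phase transition and uniqueness, $d\in\{2,3\}$]\label{thm:2}
If $d\in\{2,3\}$, there is $t_c=t_c(\lambda,d)\in(0,\infty)$ such that the number of unbounded clusters of $\cO_t$ is almost surely zero when $t<t_c$ and almost surely one when $t>t_c$.
\end{theorem}

For $r>0$, let $\lambda_c(r)$ be the critical intensity of the Boolean model $\cO_{0,r}$, see Section~\ref{S:boolean}.

\begin{theorem}[\bf Phase transition and uniqueness, $d\geq4$]\label{thm:3}
If $d\geq4$, $r>0$ and $\lambda<\lambda_c(r)$, there is $t_c=t_c(\lambda,d,r)\in(0,\infty)$ such that the number of unbounded clusters of $\cO_{t,r}$ is almost surely zero when $t<t_c$ and almost surely one when $t>t_c$.
\end{theorem}

\subsection{Discussion}

{\it Earlier proofs and related work.} Two parts of the proof in \cite{EMP} are long. The first is non-percolation at small times for \emph{every} $\lambda<\lambda_c(r)$. There, each sausage is enclosed in a ball of random radius, and the critical intensity is shown to be continuous in the law of the radius. This uses the sharpness theorem of Menshikov, Molchanov and Sidorenko \cite{MMS} and a multiscale renormalization. Sharpness has since been established for unbounded radii by Duminil-Copin, Raoufi and Tassion \cite{DRT}, but that is a substantial theorem in its own right.

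The second is uniqueness. In \cite{EMP} the argument of Burton and Keane \cite{BK} is run with boxes and with a counting lemma from \cite{GKN}. It treats $d\geq4$ and $d\in\{2,3\}$ separately, and in the latter case it resamples Brownian excursions across an annulus. A general uniqueness theorem for irreducible stationary marked random connection models was later proved by Chebunin and Last \cite{CL}. Their proof follows Aizenman, Kesten and Newman \cite{AKN} and goes through differentiability and convexity properties of the cluster density. Chang \cite{Ch} adapted the Burton--Keane argument, again with boxes, to hyper-edge percolation on $\Z^d$.

\medskip\noindent
{\it Comments on the results.} We use none of the results just mentioned. Apart from basic properties of Brownian motion and Poisson processes, and the Peierls argument, our only inputs are two classical facts that \cite{EMP} uses as well: the Boolean model with constant radius has a non-trivial critical intensity, and two Brownian paths meet if $d\leq3$. They are stated as \eqref{eq:boolean} and \eqref{eq:meet} below. The proof also covers $d\in\{2,3\}$ with $r>0$ and $\lambda<\lambda_c(r)$, and it shows that there is at most one unbounded cluster at every $t>0$, including $t_c$. It does not decide whether there is one at $t_c$.

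\medskip\noindent
{\it Sketch of the proofs.}
$\bullet$ For non-percolation, we approximate each path by a walk on $\eps\Z^d$. A given walk of $n$ steps occurs with probability at most about $e^{-cn^2/t}$. It can therefore be simulated by $n+1$ independent Poisson points, one near each of its sites, each present with probability about $e^{-cn/t}$. For small $t$ this beats the number of walks, so the extra points have a small total intensity. Splitting one coin into several coins by taking roots is a folklore device. The closest work we know is that of Spinka \cite{Sp}, who uses this device for random pairs and proves, under an exponential moment condition, that a union of independent finite sets is dominated by Bernoulli percolation. What we add is that the Gaussian cost makes the plain device sufficient here, and that it replaces the whole continuity argument.

$\bullet$ For percolation at large times we keep the two ideas of \cite{EMP}, namely coarse-graining for $d\in\{2,3\}$ and the trace on a hyperplane for $d\geq4$. We only shorten their implementation.

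$\bullet$ For uniqueness we follow the scheme of \cite{BK} on the graph whose vertices are the paths. One additional path can hit any finite number of given paths, so the Mecke equation produces trifurcations directly and nothing has to be deleted or rerouted. The Mecke equation appears in other uniqueness proofs, for instance \cite{CL,CCH}, and counting trifurcations with a forest is standard, see \cite[Chapter 7]{LyP}.

\subsection{Outline of the paper}

Section~\ref{S2} collects the classical facts and constructs the coupling with the Boolean model. Section~\ref{S3} deduces Theorem~\ref{thm:1} and non-percolation at small times. Section~\ref{S4} treats large times. Section~\ref{S5} proves uniqueness and completes the proofs of Theorems~\ref{thm:2} and~\ref{thm:3}.

\section{Preliminaries and comparison with Boolean percolation}\label{S2}

\subsection{The Boolean model}\label{S:boolean}

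For $\alpha,\rho>0$, let $\Sigma(\alpha,\rho)$ be the union of the open balls of radius $\rho$ centered at the points of a Poisson process of intensity $\alpha$ on $\R^d$. In every dimension $d\geq2$ there is a critical intensity $\lambda_c(\rho)$ such that $\Sigma(\alpha,\rho)$ almost surely percolates if $\alpha>\lambda_c(\rho)$ and almost surely does not if $\alpha<\lambda_c(\rho)$. It satisfies
\begin{equation}\label{eq:boolean}
\lambda_c(\rho)=\rho^{-d}\lambda_c(1),\qquad 0<\lambda_c(1)<\infty .
\end{equation}
The identity is scaling. For the inequalities, see \cite[Chapter 3]{MR}.

\subsection{The Poisson process of paths}\label{S:paths}

The collection $\eta=\{B^x:x\in\cE\}$ is a Poisson process on $C([0,\infty),\R^d)$ with intensity measure $\mu=\lambda\int\bbP^x\,\dd x$. For every measurable $f\geq0$ it satisfies the Mecke equation \cite[Chapter 4]{LP}
\begin{equation}\label{eq:mecke}
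\E\sum_{\gamma\in\eta}f(\gamma,\eta\setminus\{\gamma\})=\int\E f(\gamma,\eta)\,\mu(\dd\gamma).
\end{equation}
The variable $M=r+\sup_{s\leq t}\|B_s-B_0\|_\infty$ has moments of all orders, and for closed $A\subseteq\R^d$,
\begin{equation}\label{eq:count}
\E\,|\{\gamma\in\eta:S(\gamma)\cap A\neq\emptyset\}|\leq\lambda\,\bbE^0\,\Leb_d\{x:\dist_\infty(x,A)\leq M\}.
\end{equation}
In particular, almost surely each bounded set meets only finitely many of the sets $S(\gamma)$, $\gamma\in\eta$.

Let $G(\eta)$ be the graph on $\eta$ in which distinct paths $\gamma,\gamma'$ are adjacent if $S(\gamma)\cap S(\gamma')\neq\emptyset$. For each component of $G(\eta)$, form the union of the corresponding sets $S(\gamma)$. These unions are path-connected and pairwise disjoint. They are also relatively open in $\cO_{t,r}$: for $r=0$, this is because a locally finite union of compact sets is closed. Hence they are the clusters, and the unbounded ones correspond to the infinite components.

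Let $N(\eta)$ be the number of infinite components of $G(\eta)$. It is invariant under translations, and the families of paths issued from the different unit cubes are i.i.d.\ up to translation. By ergodicity, $N(\eta)$ is almost surely equal to a constant $N_\infty\in\{0,1,\dots,\infty\}$.

Finally, if $d\in\{2,3\}$ and $B,B'$ are independent Brownian motions with arbitrary starting points, then
\begin{equation}\label{eq:meet}
B_{[0,\infty)}\cap B'_{[0,\infty)}\neq\emptyset\quad\text{almost surely}.
\end{equation}
This goes back to Dvoretzky, Erd\H{o}s and Kakutani, see \cite[Theorem 9.1(b)]{MP}.

\subsection{Domination by a Boolean model}

\begin{proposition}\label{prop:dom}
Let $d\geq1$, $t,\eps>0$ and $r\geq0$, and set
\begin{equation}\label{eq:kappa}
\kappa=4d(1+\lambda\eps^d)\,e^{-\eps^2/(16t)},\qquad \delta=\eps^{-d}\sum_{n\geq1}(n+1)(3^d\kappa)^n .
\end{equation}
If $3^d\kappa<1$, then there is a coupling under which $\cO_{t,r}\subseteq\Sigma(\lambda+\delta,\,r+2\eps\sqrt d)$ almost surely.
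\end{proposition}

The cells $Q_z=z+[-\eps/2,\eps/2)^d$, $z\in\eps\Z^d$, partition $\R^d$. A \emph{walk of length $n\geq0$} is a sequence $w=(z_0,\dots,z_n)$ in $\eps\Z^d$ with increments in $\{-\eps,0,\eps\}^d$. Given a path $\gamma$, set $T_0=0$ and define $z_k$ and $T_{k+1}$ recursively by
\begin{equation}
\gamma_{T_k}\in Q_{z_k},\qquad T_{k+1}=\inf\{s\geq T_k:\|\gamma_s-z_k\|_\infty=\eps\}.
\end{equation}
Between $T_k$ and $T_{k+1}$ some coordinate of $\gamma$ moves by at least $\eps/2$, so $n=\max\{k:T_k\leq t\}$ is finite by continuity. The walk $(z_0,\dots,z_n)$ is the \emph{skeleton} of $\gamma$. By construction,
\begin{equation}\label{eq:close}
\gamma_{[0,t]}\subseteq\bigcup_{k=0}^n\big(z_k+[-\eps,\eps]^d\big).
\end{equation}

\begin{lemma}\label{lem:skeleton}
For each walk $w$ of length $n\geq1$, the paths with skeleton $w$ have $\mu$-measure at most $\lambda\eps^d(2d)^ne^{-\eps^2n^2/(8t)}$.
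\end{lemma}

We first derive the proposition from the lemma.

\begin{proof}[Proof of Proposition \ref{prop:dom}]
For each walk $w=(z_0,\dots,z_n)$ with $n\geq1$, let $\eta_w$ consist of the paths of $\eta$ with skeleton $w$. Let $\eta_0$ consist of the paths whose skeleton has length zero. These Poisson processes are independent.

For each such $w$ and each $0\leq k\leq n$, take a Poisson process $\xi_{w,k}$ on $Q_{z_k}$ of constant intensity $\eps^{-d}\kappa^n$, all of them independent. Let $F_w$ be the event that none of $\xi_{w,0},\dots,\xi_{w,n}$ is empty. Since $\kappa<1$,
\[
1-e^{-\kappa^n}\geq\kappa^n/2\geq2d(1+\lambda\eps^d)\,e^{-\eps^2n/(16t)}.
\]
Using $n(n+1)\leq2n^2$ and then Lemma~\ref{lem:skeleton}, we get
\begin{equation}
\P(F_w)=(1-e^{-\kappa^n})^{n+1}\geq\lambda\eps^d(2d)^ne^{-\eps^2n^2/(8t)}\geq\P(\eta_w\neq\emptyset).
\end{equation}
We may therefore couple $\eta_w$ with $(\xi_{w,0},\dots,\xi_{w,n})$ so that $F_w$ occurs whenever $\eta_w\neq\emptyset$. We do this independently for the different $w$, and independently of $\eta_0$.

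Given $z$ and $n$, there are $(n+1)3^{dn}$ pairs $(w,k)$ such that $w$ has length $n$ and $z_k=z$. Hence the union of all the $\xi_{w,k}$ is a Poisson process of constant intensity $\delta$. The starting points of the paths in $\eta_0$ form an independent Poisson process of intensity at most $\lambda$. After adding independent points, we obtain a Poisson process $\Psi$ of intensity $\lambda+\delta$ that contains both.

Now let $\gamma\in\eta$ have skeleton $w=(z_0,\dots,z_n)$. Each cell $Q_{z_k}$ contains a point of $\Psi$: this is $\gamma_0$ if $n=0$, and a point of $\xi_{w,k}$ otherwise. By \eqref{eq:close}, every point of $\gamma_{[0,t]}$ is within Euclidean distance $\frac32\eps\sqrt d$ of $\Psi$. So the balls of radius $r+2\eps\sqrt d$ around $\Psi$ cover $S(\gamma)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:skeleton}]
Let $a>0$. The time $\tau$ at which a linear Brownian motion started at $0$ first reaches $\eps/2$ satisfies $\bbE^0e^{-a^2\tau/2}=e^{-a\eps/2}$. Between $T_k$ and $T_{k+1}$, one of the $d$ coordinates moves up or down by at least $\eps/2$. The strong Markov property thus gives $\bbE^xe^{-a^2T_n/2}\leq(2d\,e^{-a\eps/2})^n$ for every $x$. Choosing $a=\eps n/(2t)$, we find
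\[
\bbP^x(T_n\leq t)\leq e^{a^2t/2}(2d)^ne^{-a\eps n/2}=(2d)^ne^{-\eps^2n^2/(8t)}.
\]
A path with skeleton $w$ starts in $Q_{z_0}$ and has $T_n\leq t$. Integrating over $x\in Q_{z_0}$ proves the lemma.
\end{proof}

\section{Absence of percolation}\label{S3}

\subsection{Proof of Theorem \ref{thm:1}}

By monotonicity we may assume $t>0$. Take $\eps$ so large that $3\kappa<1$. By Proposition~\ref{prop:dom}, $\cO_t$ lies in a Boolean model $\Sigma(\alpha,\rho)$ on $\R$ with $\alpha,\rho<\infty$. The intervals $(2j\rho,2(j+1)\rho)$, $j\in\Z$, contain no center of a ball with probability $e^{-2\alpha\rho}>0$, independently of one another. The midpoint of such an interval is not covered. Almost surely this happens for infinitely many positive and infinitely many negative $j$, so all clusters are bounded. \qed

\subsection{Theorems \ref{thm:2}--\ref{thm:3}: small times}\label{S:small}

By \eqref{eq:boolean}, we have $\lambda r^d<\lambda_c(1)$ in both theorems, with $r=0$ in Theorem~\ref{thm:2}. Fix $\eps>0$ such that $\lambda(r+2\eps\sqrt d)^d<\lambda_c(1)$. As $t\downarrow0$, both $\kappa$ and $\delta$ in \eqref{eq:kappa} tend to zero. Hence, for small $t$, we have $3^d\kappa<1$ and
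\[
\lambda+\delta<(r+2\eps\sqrt d)^{-d}\lambda_c(1)=\lambda_c(r+2\eps\sqrt d).
\]
By Proposition~\ref{prop:dom}, almost surely $\cO_{t,r}$ does not percolate for such $t$.

\section{Theorems \ref{thm:2}--\ref{thm:3}: percolation at large times}\label{S4}

\subsection{The case $d\in\{2,3\}$}

Let $L>0$ and identify $\Z^2$ with $\Z^2\times\{0\}^{d-2}$. For $z\in\Z^2$, if the box $Lz+[0,L)^d$ contains points of $\cE$, let $\gamma^z$ be the path issued from the one closest to $Lz$. Call an edge $\{z,z'\}$ of $\Z^2$ open if $\gamma^z$ and $\gamma^{z'}$ exist and $\gamma^z_{[0,t]}\cap\gamma^{z'}_{[0,t]}\neq\emptyset$. By \eqref{eq:meet}, the probability of this event increases to $(1-e^{-\lambda L^d})^2$ as $t\to\infty$. Up to translation there are only two edges. So, given $q\in(0,1)$, we can choose first $L$ and then $t$ such that every edge is closed with probability at most $q$.

If the open cluster of the origin is finite, then it is surrounded by a dual circuit that crosses only closed edges. There are at most $n3^n$ dual circuits of length $n$ around the origin. The edges of $\Z^2$ split into four matchings, so among the $n$ edges crossed by a circuit, at least $n/4$ have pairwise disjoint endpoints. The states of these edges are independent. The open cluster of the origin is therefore finite with probability at most $\sum_{n\geq4}n3^nq^{n/4}$, which is less than one for small $q$. An infinite open cluster yields an infinite component of $G(\eta)$, so $N_\infty\geq1$ for large $t$.

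\subsection{The case $d\geq4$}

Let $H=\R^{d-1}\times\{0\}$. Map each path of $\eta$ that reaches $H$ by time $t$ to the point where it first does so. By the mapping theorem, the images form a Poisson process on $H$. Its intensity measure is invariant under translations of $H$, and its density is
\[
\lambda\int_\R\bbP^0\big(\text{the last coordinate of $B$ visits $-y$ by time $t$}\big)\,\dd y=c\lambda\sqrt t,
\]
where $c\in(0,\infty)$ is the expected length of the range of a linear Brownian motion up to time one. The balls of radius $r$ around these points lie in $\cO_{t,r}$. Thus $\cO_{t,r}\cap H$ contains a $(d-1)$-dimensional Boolean model $\Sigma(c\lambda\sqrt t,r)$, which percolates for large $t$ by \eqref{eq:boolean}.

\section{Theorems \ref{thm:2}--\ref{thm:3}: uniqueness}\label{S5}

In this section $t>0$ is arbitrary, and either $d\in\{2,3\}$ and $r\geq0$, or $d\geq4$ and $r>0$. We show that $N_\infty\leq1$. The argument rests on two lemmas, which are proved in Section~\ref{S:lemmas}.

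\begin{lemma}\label{lem:hit}
Almost surely, for any finitely many paths $\gamma^1,\dots,\gamma^k\in\eta$,
\[
\bbP^0\big(B_{[0,t]}\cap S(\gamma^i)\neq\emptyset\text{ for all }i\leq k\big)>0 .
\]
\end{lemma}

\begin{lemma}\label{lem:forest}
Let $Y$ be a finite set of vertices of a graph $G$. There are at most $|Y|$ vertices $v$ with the following property: at least three components of $G-v$ contain both a neighbour of $v$ and a vertex of $Y$.
\end{lemma}

For a path $\gamma$, let $m(\gamma,\eta)$ be the number of infinite components of $G(\eta)$ that contain a path $\gamma'$ with $S(\gamma')\cap S(\gamma)\neq\emptyset$. By translation invariance,
\begin{equation}
p_k=(\bbP^x\otimes\P)\big(m(B,\eta)\geq k\big)
\end{equation}
does not depend on $x$. Applying Lemma~\ref{lem:hit} to paths taken from distinct infinite components, we see that
\begin{equation}\label{eq:pk}
p_k>0\qquad\text{for every integer }k\leq N_\infty .
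\end{equation}

\subsection{The case $2\leq N_\infty<\infty$ does not occur}

Suppose that $2\leq N_\infty<\infty$. If $m(\gamma,\eta)\geq2$, then adding $\gamma$ merges at least two infinite components and creates no other, so $N(\eta\cup\{\gamma\})<N_\infty$. By \eqref{eq:mecke} and \eqref{eq:pk},
\[
0=\E\sum_{\gamma\in\eta}\mathbf 1\{N(\eta)<N_\infty\}=\int\P\big(N(\eta\cup\{\gamma\})<N_\infty\big)\,\mu(\dd\gamma)\geq\lambda\int_{\R^d}p_2\,\dd x>0,
\]
a contradiction.

\subsection{The case $N_\infty=\infty$ does not occur}

Suppose that $N_\infty=\infty$, so that $p_3>0$. For $L\geq1$ let $\Lambda=[-L,L]^d$ and
\[
\cR=\{\gamma\in\eta:\gamma_0\in\Lambda,\ m(\gamma,\eta\setminus\{\gamma\})\geq3\},\qquad
Y=\{\gamma\in\eta:S(\gamma)\cap\partial\Lambda\neq\emptyset\}.
\]
By \eqref{eq:mecke} and \eqref{eq:count}, respectively,
\begin{equation}\label{eq:RY}
\E|\cR|=\lambda p_3(2L)^d,\qquad \E|Y|\leq\lambda\,\bbE^0\big[4dM(2L+2M)^{d-1}\big]\leq CL^{d-1},
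\end{equation}
where $C<\infty$ does not depend on $L$.

Let $\gamma\in\cR\setminus Y$. The connected set $S(\gamma)$ meets $\Lambda$ but not $\partial\Lambda$, so it lies in $\Lambda$. At least three infinite components of $G(\eta)-\gamma$ contain a neighbour of $\gamma$. Each of them covers an unbounded connected set that meets $\Lambda$, hence meets $\partial\Lambda$, and so each contains a vertex of $Y$. Lemma~\ref{lem:forest} gives $|\cR\setminus Y|\leq|Y|$. Therefore $|\cR|\leq2|Y|$, which contradicts \eqref{eq:RY} for large $L$.

\subsection{Proofs of the two lemmas}\label{S:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:hit}]
Call a $\sigma$-compact set $A$ \emph{non-polar} if $\int\bbP^x(B_{[0,\infty)}\cap A\neq\emptyset)\,\dd x>0$. This property is invariant under translations and dilations.

We first check that $S(\gamma)$ is non-polar for $\mu$-almost every $\gamma$, and hence almost surely for all $\gamma\in\eta$. If $r>0$, this holds because $S(\gamma)$ has positive volume. If $r=0$, then $B_{[0,\infty)}$ is almost surely non-polar by \eqref{eq:meet} and Fubini's theorem. By countable subadditivity, $\bbP^0(B_{[0,s]}\text{ is non-polar})\to1$ as $s\to\infty$. By Brownian scaling this probability does not depend on $s>0$, so it equals one.

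Next, let $A$ be non-polar, let $u>0$ and put $h(x)=\bbP^x(B_{[0,u]}\cap A\neq\emptyset)$. By the Markov property and the invariance of Lebesgue measure under the heat semigroup,
\[
\int\bbP^x\big(B_{[ju,(j+1)u]}\cap A\neq\emptyset\big)\,\dd x=\int h(x)\,\dd x\qquad\text{for all }j\geq0 .
\]
The left-hand side is positive for some $j$, so $h>0$ on a set of positive volume. Since $B_u$ has a positive density,
\begin{equation}\label{eq:hit}
\bbP^x\big(B_{[u,2u]}\cap A\neq\emptyset\big)=\bbE^xh(B_u)>0\qquad\text{for every }x\in\R^d .
\end{equation}
Take $u=t/(2k)$. By \eqref{eq:hit} and the Markov property at times $2u,4u,\dots$, with positive probability $B$ hits $S(\gamma^i)$ during $[(2i-1)u,2iu]$ for every $i\leq k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:forest}]
Choose a spanning tree in each component of $G$, and let $F$ be the union of all tree paths that join two distinct vertices of $Y$. This is a finite forest whose leaves belong to $Y$. Let $v$ have the stated property, and pick $y_1,y_2,y_3\in Y$ in three of the components in question. For $i\neq j$, the tree path from $y_i$ to $y_j$ passes through $v$, arriving from the component of $y_i$ and leaving into that of $y_j$. So $v$ has degree at least three in $F$. In a finite tree the sum of $\deg-2$ over all vertices is negative. Hence $F$ has no more vertices of degree at least three than it has leaves.
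\end{proof}

\subsection{Conclusion}

In the setting of Theorem~\ref{thm:2} or~\ref{thm:3}, let $t_c$ be the infimum of the times $t$ at which $N_\infty\geq1$. Then $t_c>0$ by Section~\ref{S:small} and $t_c<\infty$ by Section~\ref{S4}. For $t<t_c$ we have $N_\infty=0$. For $t>t_c$ we have $N_\infty\geq1$ because the occupied set grows with $t$, and $N_\infty\leq1$ by the present section. This proves both theorems. \qed

\begin{thebibliography}{MMS86}

\bibitem[AKN87]{AKN}
M.~Aizenman, H.~Kesten and C.~M.~Newman.
Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation.
{\em Comm. Math. Phys.}, 111:505--531, 1987.

\bibitem[BK89]{BK}
R.~M.~Burton and M.~Keane.
Density and uniqueness in percolation.
{\em Comm. Math. Phys.}, 121:501--505, 1989.

\bibitem[Cha21]{Ch}
Y.~Chang.
Bernoulli hyper-edge percolation on $\Z^d$.
arXiv:2101.06082, 2021.

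\bibitem[CL24]{CL}
M.~Chebunin and G.~Last.
On the uniqueness of the infinite cluster and the cluster density in the Poisson driven random connection model.
arXiv:2403.17762, 2024.

\bibitem[CCH24]{CCH}
D.~Corlin Marchand, D.~Coupier and B.~Henry.
Line-of-sight Cox percolation on Poisson--Delaunay triangulation.
arXiv:2402.07544, 2024.

\bibitem[DRT20]{DRT}
H.~Duminil-Copin, A.~Raoufi and V.~Tassion.
Subcritical phase of $d$-dimensional Poisson--Boolean percolation and its vacant set.
{\em Ann. H. Lebesgue}, 3:677--700, 2020.

\bibitem[EMP17]{EMP}
D.~Erhard, J.~Mart\'inez and J.~Poisat.
Brownian paths homogeneously distributed in space: percolation phase transition and uniqueness of the unbounded cluster.
{\em J. Theoret. Probab.}, 30:784--812, 2017. arXiv:1311.2907.

\bibitem[GKN92]{GKN}
A.~Gandolfi, M.~S.~Keane and C.~M.~Newman.
Uniqueness of the infinite component in a random graph with applications to percolation and spin glasses.
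{\em Probab. Theory Related Fields}, 92:511--527, 1992.

\bibitem[LaP17]{LP}
G.~Last and M.~Penrose.
{\em Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem[LyP16]{LyP}
R.~Lyons and Y.~Peres.
{\em Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem[MR96]{MR}
R.~Meester and R.~Roy.
{\em Continuum Percolation}.
Cambridge University Press, 1996.

\bibitem[MMS88]{MMS}
M.~V.~Menshikov, S.~A.~Molchanov and A.~F.~Sidorenko.
Percolation theory and some applications.
{\em J. Soviet Math.}, 42:1766--1810, 1988.

\bibitem[MP10]{MP}
P.~M\"orters and Y.~Peres.
{\em Brownian Motion}.
Cambridge University Press, 2010.

\bibitem[Spi25]{Sp}
Y.~Spinka.
Finitary codings and stochastic domination for Poisson representable processes.
arXiv:2506.04797, 2025.

\end{thebibliography}
\end{document}
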